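\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\ECT}{\mathsf{ECT}_0}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\Reff}{\mathfrak{R}_{\mathrm{eff}}}
\newcommand{\Rconst}{\mathfrak{R}_{\mathrm{const}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\no}[1]{\par\medskip #1.\ }
\renewcommand{\thesection}{\S\arabic{section}}

\title{A Representation of Uniformity inside Propositional Logic\\[1ex]
\large The three notions of propositional realizability are distinct, and the logic of Markov's arithmetic is $\Pi^0_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleene's realizability gives three notions of validity for a propositional formula. The realizer may depend on the arithmetical instance arbitrarily, recursively, or not at all. We show that the three resulting logics are pairwise distinct. We also show that the propositional logic of Markov's arithmetic $\HA+\MP+\ECT$ is $\Pi^0_2$-complete, so that it has no recursive axiomatization. Both results come from a translation which turns the problem of finding an upper bound into the problem of realizing a propositional formula. The realizers are obtained by reading multi-succedent sequents in terms of classical provability, a reading which resembles that in Maehara's paper of 1954.
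\end{abstract}

In classical logic it is enough to say that a propositional formula is valid when all its instances are true. In constructive logic each instance needs a construction, and so a further question arises: how much may the construction know about the instance?

Let ``construction'' mean a realizer in the sense of Kleene~\cite{Kleene}. An \emph{instance} of a propositional formula is the result of substituting formulas of first-order arithmetic for its variables. The formula is called\footnote{See Plisko \cite{Plisko09} and Vereshchagin, Skvortsov, Skvortsova and Chernov \cite{VSSC}.}
\begin{itemize}
\item[] \emph{irrefutable}, if the universal closure of every instance has a realizer;
\item[] \emph{effectively realizable}, if one algorithm finds a realizer for every closed instance;
\item[] \emph{uniformly realizable}, if one number realizes every closed instance.
\end{itemize}
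We write $\R$, $\Reff$ and $\Rconst$ for the three sets of formulas. Plainly $\Rconst\subseteq\Reff\subseteq\R$.

Rose~\cite{Rose} found a realizable formula which is not intuitionistically derivable. Plisko~\cite{Plisko78} separated notions of this kind for \emph{predicate} formulas. For propositional formulas it has, to our knowledge, remained open whether either inclusion is proper.\footnote{For the state of the subject see \cite{Plisko09} and the recent paper of Onoprienko and Vereshchagin \cite{OV}.} We show that both are.

In \ref{sect:prep} we bring an arithmetical condition $\Theta(Z,n)$ on a set $Z$ and a number $n$ into a many-sorted normal form.

In \ref{sect:prov} we translate $\Theta$ into a propositional formula $\Phi_\Theta$, and we introduce an operator ``$\Prov$'' on sequents with which realizers of $\Phi_\Theta$ can be found.

In \ref{sect:thm} we show that realizing $\Phi_\Theta$ amounts to giving an upper bound for the numbers $n$ with $\Theta(Z,n)$, where $Z$ ranges over sets of about the complexity of the instance.\footnote{See Theorems 1 and 2, in 3.1 and 3.2.} From this we obtain:

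\medskip
\textit{Main theorem.}\footnote{See 3.5.} $\Rconst\subsetneq\Reff\subsetneq\R$. Moreover, there is an irrefutable formula such that every function which supplies realizers for the closures of its instances computes the truth set of arithmetic.
\medskip

The same translation answers a question about formal theories. \emph{Markov's arithmetic} $\MA$ is Heyting's arithmetic $\HA$ with Markov's principle $\MP$ and the extended Church's thesis $\ECT$. Its propositional logic $\Lambda(\MA)$ consists of the formulas all of whose closed instances it proves. The corresponding logic of $\HA$ is intuitionistic logic, by de Jongh's theorem. The description of $\Lambda(\MA)$ is listed as an open problem by Litak and Visser~\cite[\S5.2]{LV}.

\medskip
\textit{Theorem 3.}\footnote{See 3.4. For the \emph{predicate} logics of such theories, $\Pi^0_2$-completeness is due to Plisko and Visser; see \cite{Visser}.} $\Lambda(\MA)$ is $\Pi^0_2$-complete.
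\medskip

Our method resembles Maehara's treatment~\cite{Maehara} of G\"odel's embedding~\cite{Godel}. There an intuitionistic assertion is read as a statement of classical provability. Excluded middle and several formulas in the succedent then do no harm, because the critical inferences can be moved to places where they have no side formulas. We do not use Maehara's theorem, but there are two parallels. Our realizers search for classical proofs. The one inference with infinitely many premises that we need is carried out without side formulas, which are restored afterwards by cuts.\footnote{See 2.5.}

Several devices are borrowed. Racing two computations against each other goes back to Rose's example~\cite{Rose}. The argument in 2.4 is a form of the continuity argument of Kreisel, Lacombe and Shoenfield~\cite{KLS} and of Tseitin. The model in 3.1 is built as in the omitting types theorem. Forcing a model to be standard, and then comparing its complexity with that of the instance, is Plisko's strategy in predicate logic. Tiling problems have recently been encoded in a related propositional logic, Medvedev's, by Almeida and Knudstorp~\cite{AK} and by Pawlowski~\cite{Paw}; their results are not used here.

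We recall the clauses of realizability. We write $e(n)$ for the value of program $e$ at $n$, and $\kappa(n)$ for a program with constant value $n$. A \emph{valuation} $X$ assigns a set $X(p)\subseteq\omega$ to each of finitely many variables $p$. We identify it with a single set, whose Turing jump is $X'$. Under $X$:
\begin{center}
\begin{tabular}{ll}
$p$ & is realized by the members of $X(p)$, and $\bot$ by no number;\\
$A\wedge B$ & by $\langle m,n\rangle$, where $m$ realizes $A$ and $n$ realizes $B$;\\
$A\vee B$ & by $\langle0,n\rangle$, where $n$ realizes $A$, and $\langle1,n\rangle$, where $n$ realizes $B$;\\
$A\to B$ & by $e$, if $e(n)$ is defined and realizes $B$ whenever $n$ realizes $A$.
\end{tabular}
\end{center}
A negation $\neg A$, that is $A\to\bot$, is realized by all numbers or by none. Accordingly we say that it \emph{holds} or \emph{fails}. The empty disjunction is $\bot$, and the empty conjunction is $\top=\neg\bot$.

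A computation which is meant to realize a disjunction \emph{answers $A$ with $n$} if it halts with the output that selects the disjunct $A$ and offers $n$ as its realizer. The answer need not be correct. We leave out ``with $n$'' when $A$ is a negation. An output of any other shape counts as no answer.

\section{A Preparation in Predicate Logic.}\label{sect:prep}

1.1. From now on $\Theta(Z,n)$ is a formula of classical first-order arithmetic with an additional unary predicate $Z$ and with no free variable other than $n$. All our constructions are effective in $\Theta$.

\no{1.11} Let $S$ be a further unary predicate. Let $\Theta^+$ be the conjunction of the finitely many axioms of $\PA^-$ and the sentence
\[
\exists n\,\bigl(\Theta(Z,n)\wedge\forall x\,(S(x)\to x\le n)\bigr).
\]
In every model of $\PA^-$ the values of the numerals form an initial segment isomorphic to $\omega$.\footnote{Kaye \cite{Kaye}, Chapter 2.}

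\no{1.12} We rewrite $\Theta^+$. Replace $0,1,+,\cdot$ by their graphs, with axioms saying that these are graphs of functions. Remove repeated variables from atoms, writing for example $\exists y\,(x=y\wedge P(x,y))$ for $P(x,x)$. Then treat $=$ as an ordinary relation symbol, and add axioms saying that it is a congruence. In place of reflexivity take $\forall x\exists y\,(x=y)$, which suffices in view of symmetry and transitivity.

Let $Q_1x_1\ldots Q_hx_h\,\theta$ be a prenex form of the result. With new symbols $R_g(x_1,\dots,x_g)$, let $\Xi$ consist of
\[
Q_1x_1\,R_1,\qquad \forall x_1\ldots x_g\,Q_{g+1}x_{g+1}\,(R_g\to R_{g+1}),\qquad \forall x_1\ldots x_h\,(R_h\to\theta),
\]
where $1\le g<h$. Give each universal sentence a vacuous last quantifier $\exists$. Every sentence of $\Xi$ now has the form $\forall\ldots\forall\exists\,\psi$ with $\psi$ quantifier-free.

The quotient of a model of $\Xi$ by $=$ is a model of $\Theta^+$. Conversely, a model of $\Theta^+$ becomes a model of $\Xi$ when $R_g$ is defined by $Q_{g+1}x_{g+1}\ldots Q_hx_h\,\theta$.

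\no{1.2} \textit{One variable for each sort.}

Let $l\ge2$ bound the arities of the symbols of $\Xi$ and the number of variables in each of its sentences. Our set of \emph{sorts} is $I=\{0,1,\dots,3l+2\}$. The sorts $i\ge3$ are the \emph{working sorts}. There is just one variable $x_i$ of sort $i$. Each relation symbol will have a fixed list of distinct sorts, so that it determines a single atom.

\no{1.21} For each $i\ge1$ there is a symbol $C_i(x_0,x_i)$, read ``$x_i$ is a \emph{copy} of $x_0$''. For each symbol $P$ of $\Xi$ and each list $\bar\imath$ of distinct working sorts of the right length there is a symbol $P_{\bar\imath}$. When $P$ is $<$ or $S$, the list may also contain the sorts $1$ and $2$. We write $L(x_2,x_1)$ for $x_2<_{2,1}x_1$.

\no{1.22} The set $\Xi_1$ consists of the following axioms.
\begin{itemize}
\item[(a)] $\exists x_0\top$, and $\forall x_0\exists x_i\,C_i$ and $\forall x_i\exists x_0\,C_i$ for $i\ge1$.
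\item[(b)] The universal closure of $C_i\wedge C_j\to(P_{\bar\imath}\leftrightarrow P_{\bar\jmath})$, whenever both symbols exist and $\bar\jmath$ comes from $\bar\imath$ by replacing $i$ with a sort $j$ not in $\bar\imath$. We add a vacuous last quantifier $\exists$ of an unused sort.
\item[(c)] The sentences of $\Xi$, with distinct variables replaced by variables of distinct working sorts, and the relation symbols indexed accordingly.
\end{itemize}

\no{1.23} The set $\Xi_0$ consists of the three axioms
\[
\exists x_2\top,\qquad \forall x_2\exists x_1\,\bigl(L(x_2,x_1)\wedge S_1(x_1)\bigr),\qquad \forall x_1\exists x_2\,\neg L(x_2,x_1).
\]
Every axiom of $\Xi_0$ or $\Xi_1$ has the form $\forall x_J\exists x_j\,\psi$. Here $x_J$ lists the variables of a set $J$ of sorts, $j\notin J$, and $\psi$ is quantifier-free.

\no{1.3} \textit{Chains and ladders.}

The letters $a$ and $b$, with or without indices, denote elements of the sorts $1$ and $2$ respectively.

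\no{1.31} A \emph{$k$-chain} is a sequence $b_0,a_0,\dots,b_k,a_k$ with $L(b_m,a_m)$ and $S_1(a_m)$ for $m\le k$, and $\neg L(b_{m+1},a_m)$ for $m<k$.

A \emph{$t$-ladder below $a$} is a sequence $b_0,a_0,\dots,b_t,a_t$ with $L(b_m,a)$ and $\neg L(b_m,a_m)$ for $m\le t$, and $L(b_m,a_n)$ for $m<n\le t$.

\no{1.32} \textbf{Lemma}: Let $\M$ be a model of $\Xi_1$ whose domains $M_i\subseteq\omega$ are recursively enumerable in a set $Y$, and whose relations are decided on these domains by partial recursive functions. Suppose that $\M$ contains a $k$-chain, and that for each $a\in M_1$ there is a $t$ with no $t$-ladder below $a$. Then $\Theta(Z,n)$ is true for some $Z\le_TY$ and some $n>k$.

\no{1.321} \textit{Proof.} For $o_1,\dots,o_h\in M_0$ and a symbol $P$ of $\Xi$, choose a symbol $P_{\bar\imath}$ and copies $c_1,\dots,c_h$ of these elements in the sorts $\bar\imath$. Let $P(o_1,\dots,o_h)$ have the truth value of $P_{\bar\imath}(c_1,\dots,c_h)$.

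This does not depend on the choice. Given two choices, take a third in working sorts used by neither. By 1.22(b), applied to one argument after another, each of the two agrees with the third.

The structure on $M_0$ satisfies $\Xi$. Indeed, given values for the universal variables of a sentence of $\Xi$, take copies of them and apply 1.22(c). The witness is a copy of an element of $M_0$, by 1.22(a). So the quotient of $M_0$ by $=$ is a model of $\Theta^+$.

\no{1.322} Searching with the oracle $Y$, we find elements $o_0,o_1,\ldots$ of $M_0$ which represent the numerals. Suppose that some $o$ lies above all of them. Let $a$ be a copy of $o$, and let $a_m,b_m$ be copies of $o_m$. These give ladders of every length below $a$, contrary to the assumption. Hence the quotient is standard. The set $Z=\{m: Z(o_m)\}$ is recursive in $Y$, and $\Theta(Z,n)$ is true for some $n$ which bounds $S$.

Each member of the $k$-chain is a copy of an element of $M_0$, and so of a natural number. These numbers satisfy $b_0<a_0\le b_1<\dots<a_k$, and the last of them belongs to $S$. Hence $n>k$, and the lemma is proved.

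\no{1.4} \textit{The intended models.}

\no{1.41} Fix a recursive numbering of all structures for the language of $\Xi$ whose domain has the form $\{0,\dots,h\}$. For $t\in\omega\cup\{\infty\}$ we define a structure $\N_t$ in which every sort has domain $\omega$.

A number of sort $1$ or $2$ has itself as its \emph{value}. A number of any other sort is read as one of the finite structures, and its value is the largest element of that structure. The relations $C_i$ express equality of values, and the relations $<_{\bar\imath}$ express the order of values. The relations $S_i$ say that the value is less than $t$. Any other $P_{\bar\imath}$ says that $P$ is true of the values in the finite structure given by the first argument of largest value.

These relations do not depend on any set $Z$. They can be decided with a test for ``$m<t$''.

\no{1.42} Given $Z$ and $t$, expand the standard model by $Z$, by $S=\{m:m<t\}$, and by the relations $R_g$ defined in 1.12. For $i\neq1,2$ let $K_i(Z,t)$ be the set of numbers of the finite initial segments of this structure. Put $K_1(Z,t)=K_2(Z,t)=\omega$. These sets are defined from $Z$ and $t$ by fixed arithmetical formulas.

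On the sets $K_i(Z,t)$, each $P_{\bar\imath}$ is just $P$ applied to the values. Therefore the substructure of $\N_t$ with these domains satisfies $\Xi_0$ if $t=\infty$, and it satisfies $\Xi_1$ if $\Theta(Z,n)$ is true for some $n\ge t$.

\section{The Translation and the Operator ``Prov''.}\label{sect:prov}

2.1. \textit{The formula $\Phi_\Theta$.}

\no{2.11} We take propositional variables $\eta_0,\eta_1,z_0,z_1,q,v$, two variables $\alpha_i,u_i$ for each sort $i$, and two variables $P^+,P^-$ for each relation symbol $P$ of 1.21. With $\lambda$ ranging over $\{0,1\}$, put
\begin{align*}
E_0&=\neg\neg\eta_0, & A_i&=\neg\neg\Bigl(\eta_0\wedge\eta_1\wedge\alpha_i\wedge\bigwedge_{j\ne i}\neg\alpha_j\Bigr), & N_i&=A_i\to q,\\
E_1&=\neg\neg(\eta_0\wedge\eta_1), & B_{\lambda,i}&=\neg(E_\lambda\wedge\neg A_i), & N&=\bigvee_{i\in I}N_i .
\end{align*}
At most one $A_i$ holds. If one does, then $E_1$ holds, and if $E_1$ holds then $E_0$ holds.

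For a quantifier-free $\psi$ of the many-sorted language, write $\neg\psi$ in disjunctive normal form, and replace each literal $P$ by $P^+$ and each literal $\neg P$ by $P^-$. We call the result $\psi^-$.

\no{2.12} Let $H$ be the conjunction of the following \emph{premises}.
\begin{itemize}
\item[$(1)$] $\neg\neg\bigvee_{i}A_i\to N$.
\item[$(2)$] $\bigwedge_{i}u_i\to P^+\vee P^-$ for each symbol $P$, with $i$ ranging over the sorts of $P$.
\item[$(3)$] $L^+\wedge L^-\to\neg A_1\vee\neg A_2$.
\item[$(4_\lambda)$] $E_\lambda\to\neg z_\lambda\vee\neg\neg z_\lambda$.
\item[$(5_\lambda)$] $(B_{\lambda,i}\to u_i)\to u_i\vee E_\lambda$, for $i\in\{1,2\}$ if $\lambda=0$, and for all $i$ if $\lambda=1$.
\item[$(6_\lambda)$] For each axiom $\forall x_J\exists x_j\,\psi$ of $\Xi_\lambda$,
\[
\bigwedge_{i\in J}u_i\wedge\bigl(u_j\to\psi^-\vee\neg A_j\vee E_\lambda\bigr)\ \to\ \bigvee_{i\in J}\neg A_i\vee N_j\vee E_\lambda .
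\]
For $\lambda=1$ the antecedent has the additional conjunct $E_0$.
\item[$(7)$] $(v\to\neg A_2\vee E_1)\to\neg A_2\vee E_1$.
\item[$(8)$] $u_1\wedge(B_{1,2}\to v)\to L^-\vee u_2\vee E_1$.
\end{itemize}
We define $\Phi_\Theta$ to be $H\to G_0$, where
\begin{align*}
G_0&=(E_0\to\neg z_0)\vee(E_0\to\neg\neg z_0)\vee(E_0\to G_1),\\
G_1&=(E_1\to\neg z_1)\vee(E_1\to\neg\neg z_1)\vee(E_1\to N).
\end{align*}

\no{2.13} It helps to think of $E_0$ and $E_1$ as events. A premise with the disjunct $E_\lambda$ gives information only until that event occurs. Before $E_0$, a realizer of $\Phi_\Theta$ can collect a $k$-chain for any $k$ it likes, but it has to stop at some $k$. Between $E_0$ and $E_1$ the premises describe a standard model which contains the chain. The realizer succeeds if $k$ was so large that there is no such model.

\no{2.2} \textit{The operator.}

For the rest of this section we fix a number $r$, a would-be realizer of $H$. To \emph{apply} a premise is to run the corresponding component of $r$. The \emph{$\lambda$-test} is the application of $(4_\lambda)$ to $0$.

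\no{2.21} Add to the language of arithmetic a predicate ``$n\in p$'' for each variable $p$ of $\Phi_\Theta$. The clauses of realizability can be written in this language. Let $T$ be the \emph{classical} theory
\[
\IS+\text{``$r$ realizes $H$''}+\text{``$E_1$ holds''},
\]
where $\IS$ has induction only for $\Sigma_1$-formulas of the original language.

The theory $T$ proves every true statement that a given computation halts in a given time with a given output. It also proves that both tests answer, although in fact they may diverge. So $T$ need not be true under any valuation, and we shall never appeal inside $T$ to the divergence of a computation. Our arguments in $T$ use only logic, finitely many halting computations, and the defining equations of the programs concerned.

\no{2.22} A \emph{sequent} $\Gamma\Rightarrow\Delta$ consists of two finite sets of sentences of this language. A program $\pi$ \emph{solves} it if the following is the case:
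\begin{quote}
If all members of $\Gamma$ are true, then $\pi(0)$ halts, and it either points to a true member of $\Delta$ or delivers a realizer of $N$.
\end{quote}
The two kinds of output are distinguished by a tag, and a sentence is pointed to by its G\"odel number. Since $\Gamma$ and $\Delta$ are finite, the condition is a single sentence of the language. We write
\[
\Prov(\Gamma\Rightarrow\Delta),
\]
and call the sequent \emph{established}, if there is a number $\pi$ such that $T$ proves that $\pi$ solves it. The set of established sequents is recursively enumerable, uniformly in $r$.

\no{2.221} If $T$ proves $\bigwedge\Gamma\to\sigma$, then $\Prov(\Gamma\Rightarrow\sigma)$. The program simply points to $\sigma$.

\no{2.222} The established sequents are closed under thinning and under cut:
\[
\frac{\Gamma\Rightarrow\Delta}{\Gamma,\Gamma'\Rightarrow\Delta,\Delta'}\qquad\qquad
\frac{\Gamma\Rightarrow\Delta,\sigma\qquad\sigma,\Gamma'\Rightarrow\Delta'}{\Gamma,\Gamma'\Rightarrow\Delta,\Delta'}
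\]
For thinning, keep the program. For cut, run the first program, and go on to the second if the first points to $\sigma$.

\no{2.223} Suppose that $T$ proves two things of a program $\pi$: if no $A_i$ holds, then $\pi(0)$ points to a member of $\Delta$; and whenever $\pi(0)$ points to a member of $\Delta$, that member is true. Then $\Prov(\Rightarrow\Delta)$.

For this, run $\pi(0)$ in parallel with the application of $(1)$ to $0$, until the former points to a member of $\Delta$ or the latter answers. We argue in $T$. If some $A_i$ holds then $(1)$ answers, so in every case one of the two happens. An answer of $(1)$ always realizes $N$. If some $A_i$ holds, this is what $(1)$ says. If none holds, every number realizes every $N_i$.

\no{2.3} \textit{Levels, names and declarations.}

\no{2.31} A valuation $X$ is \emph{of level} $\lambda$ if $r$ realizes $H$ under $X$, the $\lambda$-test gives no answer, and, in case $\lambda=1$, $E_0$ holds under $X$.

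Under such a valuation $E_\lambda$ fails, by $(4_\lambda)$. Hence every $A_i$ fails and every $B_{\lambda,i}$ holds. A premise with the disjunct $E_\lambda$, applied to a realizer of its antecedent, answers one of the other disjuncts.

\no{2.32} If $(5_\lambda)$ for the sort $i$, applied to $\kappa(m)$, answers $u_i$ with a number $m^*$, we call $m^*$ a \emph{$\lambda$-name} of sort $i$. A \emph{name} is a $0$-name or a $1$-name. We note three facts.
\begin{itemize}
\item[(a)] If $X$ is of level $\lambda$ and $m\in X(u_i)$, then $m^*$ is defined and $m^*\in X(u_i)$.
\item[(b)] If $m^*$ is defined, $T$ proves: if $A_i$ fails or $m\in u_i$, then $m^*\in u_i$.
\item[(c)] If $X$ is of level $1$, then every $0$-name of sort $i$ belongs to $X(u_i)$.
\end{itemize}
In each case $\kappa(m)$ realizes $B_{\lambda,i}\to u_i$. For (b), note that in $T$ the formula $B_{\lambda,i}$ holds exactly when $A_i$ does. For (c), note that $B_{0,i}$ fails under $X$.

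\no{2.33} Let $\bar n$ be a tuple of names of the sorts of $P$. If $(2)$, applied to $\bar n$, answers $P^+$ or $P^-$ with $w$, we say that $P(\bar n)$ is \emph{declared} true or false respectively, and we call $w$ its \emph{token}. If $r$ realizes $H$ under $X$ and each $n_i\in X(u_i)$, then a declaration is made. When a declaration is made, $T$ proves that the token realizes the chosen disjunct, provided that $n_i\in u_i$ for each $i$.

\no{2.34} Let $D_i(n)$ be the sentence ``it is not the case that $A_i$ holds and $n\in u_i$''.

\no{2.4} \textbf{Lemma}: Let $X$ be of level $\lambda$, let $p$ be a variable and $Q$ a formula. Let $f$ be a partial recursive function which maps each member of $X(p)$ to a realizer of $Q$ under $X$. Let $g$ be a partial recursive function defined at each realizer of $p\to Q\vee E_\lambda$ under $X$. Then there are a program $F$ and a finite set $W\subseteq\operatorname{dom}f$ such that $g(F)$ is defined and $T$ proves:
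\begin{quote}
If $f(m)$ realizes $Q$ for each $m\in W$ with $m\in p$, then $F$ realizes $p\to Q\vee E_\lambda$.
\end{quote}

\no{2.41} \textit{Proof.} We define $F$ by the recursion theorem. On input $m$ it looks for the least $s$ such that
\begin{itemize}
\item[(i)] $m\le s$, $f(m)$ halts within $s$ steps, and $g(F)$ does not halt within $s$ steps; or
\item[(ii)] the $\lambda$-test answers within $s$ steps.
\end{itemize}
If (i) is true of this $s$, it answers $Q$ with $f(m)$. Otherwise it answers $E_\lambda$.

In fact (ii) never occurs. If $g(F)$ were undefined, $F$ would answer $Q$ with $f(m)$ for all $m\in\operatorname{dom}f$. It would then realize $p\to Q\vee E_\lambda$ under $X$, and $g(F)$ would be defined after all. So $g(F)$ halts.

Let $W$ be the set of those $m$ for which (i) is true for some $s$. It is finite, and $T$ can list its members from the halting time of $g(F)$. In $T$ the $\lambda$-test answers. So $T$ proves that for every $m$, either $F(m)$ answers $E_\lambda$, which holds, or $m\in W$ and $F(m)$ answers $Q$ with $f(m)$. This proves the lemma.

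\no{2.5} \textit{Adding a witness.}

The next lemma is the contrapositive of an inference from the sequents $\Rightarrow\Delta,D_j(n)$, one for each possible witness $n$, to $\Rightarrow\Delta$. This inference is of the same kind as the introduction of $\forall$ in the succedent beside side formulas, which Maehara's multi-succedent intuitionistic calculus forbids.

\no{2.51} \textbf{Lemma}: Let $\mathcal D$ be a recursively enumerable set of sequents which contains the established ones and is closed under thinning and cut. Let $X$ be of level $\lambda$, and let $\forall x_J\exists x_j\,\psi$ be in $\Xi_\lambda$. Let $\bar n$ consist of names $n_i\in X(u_i)$ for $i\in J$. Suppose that $\Delta$ contains the sentences $D_i(n_i)$, and that $(\Rightarrow\Delta)\notin\mathcal D$. Then there is a $\lambda$-name $n\in X(u_j)$ such that the declarations make $\psi(\bar n,n)$ true and $(\Rightarrow\Delta,D_j(n))\notin\mathcal D$.

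\no{2.511} \textit{Proof.} Suppose there is no such $n$. Let $Q$ be $\psi^-\vee\neg A_j$. To compute $f(m)$, first compute the $\lambda$-name $m^*$ and the declarations for all atoms of $\psi(\bar n,m^*)$. If they make $\psi$ false, answer $\psi^-$, using the tokens of a true disjunct of the normal form of $\neg\psi$. If they make $\psi$ true, wait until $\Rightarrow\Delta,D_j(m^*)$ appears in $\mathcal D$, and then answer $\neg A_j$. By 2.31, 2.32(a) and the supposition, $f$ maps each member of $X(u_j)$ to a realizer of $Q$ under $X$.

Let $g(F)$ be the answer of $(6_\lambda)$ applied to $\bar n$ and $F$. We regard it as undefined if there is no answer or the answer is $E_\lambda$. By 2.31, Lemma 2.4 applies with $p=u_j$, and it gives $F$ and $W$. Let $W'$ consist of those $m\in W$ at which $f$ answers $\neg A_j$.

\no{2.512} Suppose that $g(F)$ answers $\neg A_i$, where $i\in J$. Argue in $T$, and assume that $A_i$ holds and $n_i\in u_i$. Then $A_h$ fails for every $h\neq i$. By 2.32(b), $n_h\in u_h$ for all $h\in J$, and $m^*\in u_j$ for all $m\in W$. Also $\neg A_j$ holds. So $f(m)$ realizes $Q$ for every $m\in W$. Thus $(6_\lambda)$ was applied to a realizer of its antecedent, and $\neg A_i$ holds, a contradiction.

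So $T$ proves $D_i(n_i)$. This gives $\Prov(\Rightarrow\Delta)$, contrary to the assumption on $\Delta$.

\no{2.513} Suppose that $g(F)$ answers $N_j$ with $w$. Argue in $T$, and assume $D_j(m^*)$ for all $m\in W'$. We claim that $w$ realizes $N_j$. This is trivial if $A_j$ fails, so let $A_j$ hold. Then $n_i\in u_i$ for $i\in J$, by 2.32(b). If $m\in W$ and $m\in u_j$, then $m^*\in u_j$. Hence $m\notin W'$, and the tokens used in $f(m)$ are correct. Thus $(6_\lambda)$ was applied to a realizer of its antecedent, and the claim follows.

We have shown
\[
\Prov\bigl(\{D_j(m^*):m\in W'\}\Rightarrow\ \bigr),
\]
a sequent without side formulas. For each $m\in W'$ the sequent $\Rightarrow\Delta,D_j(m^*)$ is in $\mathcal D$. Finitely many cuts and a thinning put $\Rightarrow\Delta$ into $\mathcal D$. This contradiction proves the lemma.

\no{2.6} \textit{Bounding the ladders.}

\no{2.61} \textbf{Lemma}: Let $X$ be of level $1$, and let $a\in X(u_1)$ be a name. There is a $t$ with the following property. If the declarations make the names $b_0,a_0,\dots,b_t,a_t$ a $t$-ladder below $a$, then $\Prov(\Rightarrow\Delta)$, where
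\[
\Delta=\{D_1(a)\}\cup\{D_1(a_m),D_2(b_m):m\le t\}.
\]

\no{2.611} \textit{Proof.} Given a number $c$, apply $(8)$ to $a$ and $\kappa(c)$. We call $c$ \emph{of the first kind} if the answer is $L^-$ with some $w_c$. We call it \emph{of the second kind} if the answer is $u_2$ with some $w_c$ and the $1$-name $w_c^*$ is defined. Each member of $X(v)$ is of one of these kinds.

Let $f(c)$ answer $\neg A_2$ if $c$ is of either kind, and be undefined otherwise. Let $g(F)$ be defined when $(7)$, applied to $F$, answers $\neg A_2$. Take $F$ and $W$ from Lemma 2.4, and let $t$ be the number of elements of $W$.

In $T$, if no member of $W$ is in $v$, then $F$ realizes the antecedent of $(7)$, and so $A_2$ fails. Now let a $t$-ladder be given. Write $D(m,c)$ for ``it is not the case that $A_2$ holds, $b_m\in u_2$ and $c\in v$''. By 2.221,
\begin{equation}\tag{$*$}
\Prov\bigl(\{D(m,c):c\in W\}\Rightarrow D_2(b_m)\bigr)\qquad(m\le t).
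\end{equation}
We shall show by 2.223 that
\begin{equation}\tag{$**$}
\Prov\bigl(\Rightarrow\Delta,D(m,c),D(n,c)\bigr)\qquad(c\in W,\ m<n\le t).
\end{equation}

\no{2.612} Let $c$ be of the first kind. The program applies $(3)$ to the token of $L(b_m,a)$ and to $w_c$. It points to $D_1(a)$ if the answer is $\neg A_1$, and to $D(m,c)$ if the answer is $\neg A_2$.

Argue in $T$. Suppose that no $A_i$ holds, or that $D_1(a)$ is false, or that $D(m,c)$ is false. In each of these cases 2.32(b) gives $a\in u_1$ and $b_m\in u_2$, and $\kappa(c)$ realizes $B_{1,2}\to v$. So the two inputs realize $L^+$ and $L^-$, and $(3)$ gives a correct answer. Hence the program points to a sentence if no $A_i$ holds. It never points to a false one, for then a correct answer $\neg A_i$ would have been given while $A_i$ holds.

\no{2.613} Let $c$ be of the second kind. The program first applies $(2)$ for $L$ to $(w_c^*,a_n)$. It puts $h=n$ if the answer is $L^+$, and $h=m$ if the answer is $L^-$. Then $L(b_h,a_n)$ has the opposite declaration, and the program applies $(3)$ to the two tokens. It points to $D_1(a_n)$ if the answer is $\neg A_1$, and to $D(h,c)$ if the answer is $\neg A_2$.

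Argue in $T$. By 2.32(b), if $A_2$ fails then $w_c^*,b_m,b_n\in u_2$, and if $A_1$ fails then $a,a_n\in u_1$. So all the applications give correct answers if no $A_i$ holds, and also if $D_1(a_n)$ is false. Suppose finally that $h$ has been computed and $D(h,c)$ is false. Then $A_1$ fails, $b_h\in u_2$ and $c\in v$. So $w_c\in u_2$ by $(8)$, whence $w_c^*\in u_2$, and again all the answers are correct. As in 2.612, the conditions of 2.223 follow.

\no{2.614} Suppose that $\Rightarrow\Delta$ is not established. By $(*)$ and cut, we can choose $c_0,\dots,c_t\in W$ one after another so that
\[
\Rightarrow\Delta,D(0,c_0),\dots,D(t,c_t)
\]
is not established either. Since $W$ has only $t$ elements, two of the $c_m$ are equal. This contradicts $(**)$ and proves the lemma.

\section{The Theorems.}\label{sect:thm}

3.1. \textbf{Theorem 1}: From $\Theta$ and $k$ one can compute a number $e_k$ with the following property. If $e_k$ does not realize $\Phi_\Theta$ under a valuation $X$, then $\Theta(Z,n)$ is true for some $Z\le_TX'$ and some $n>k$.

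\no{3.11} \textit{Proof of Theorem 1.}

\no{3.111} Let $r$ be given. Whenever the declarations make some $0$-names $b_0,a_0,\dots,b_k,a_k$ a $k$-chain, we call
\[
\Rightarrow D_2(b_0),D_1(a_0),\dots,D_2(b_k),D_1(a_k)
\]
a \emph{chain sequent}. Let $\mathcal D_k$ be the closure under thinning and cut of the established sequents and the chain sequents. It is recursively enumerable, uniformly in $r$ and $k$.

On input $r$, the program $e_k$ waits until the $0$-test answers or the empty sequent appears in $\mathcal D_k$. If the test answers first, $e_k$ answers the corresponding one of the first two disjuncts of $G_0$ with $\kappa(0)$. Otherwise it answers $E_0\to G_1$ with the following \emph{second program}.

The second program ignores its input. It waits until the $1$-test answers or a proof in $T$ is found that some $\pi$ solves the empty sequent. If the test answers first, it answers the corresponding one of the first two disjuncts of $G_1$ with $\kappa(0)$. Otherwise it answers $E_1\to N$ with a program that runs $\pi(0)$ and returns the realizer delivered.

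\no{3.112} Let $r$ realize $H$ under $X$. The first wait ends. For otherwise $X$ is of level $0$ and the empty sequent is not in $\mathcal D_k$. Starting from $\Delta=\emptyset$, we apply Lemma 2.51 to the axioms of $\Xi_0$, $2k+2$ times in all. This gives a chain sequent outside $\mathcal D_k$, which is absurd.

An answer taken from the $\lambda$-test is correct, by $(4_\lambda)$. An answer taken from $\pi$ is correct, because $T$ is true under $X$ if $E_1$ holds under $X$. So $e_k(r)$ realizes $G_0$, unless the empty sequent is in $\mathcal D_k$, $E_0$ holds, and the second wait never ends.

\no{3.113} Consider this remaining case. Then $X$ is of level $1$, and the empty sequent is not established. Since it belongs to $\mathcal D_k$, some chain sequent $\Rightarrow\Delta_0$ is not established, by 2.222. By 2.32(c), the names in it belong to $X(u_1)$ and $X(u_2)$ respectively.

List all pairs consisting of an axiom $\forall x_J\exists x_j\,\psi$ of $\Xi_1$ and a tuple $\bar n$ indexed by $J$, each pair infinitely often. At step $s$ consider the $s$-th pair. If all $D_i(n_i)$ are in $\Delta_s$, apply Lemma 2.51 with $\mathcal D$ the set of established sequents, and put $\Delta_{s+1}=\Delta_s\cup\{D_j(n)\}$. Otherwise put $\Delta_{s+1}=\Delta_s$. No sequent $\Rightarrow\Delta_s$ is established. A suitable $n$ can be found by a search with the oracle $X'$.

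Let $M_i$ be the set of those $n$ for which $D_i(n)$ is in some $\Delta_s$. With the declared relations, these sets form a model of $\Xi_1$ which contains a $k$-chain. For $a\in M_1$, take $t$ from Lemma 2.61. There is no $t$-ladder below $a$ in the model, since all its sentences would lie in one $\Delta_s$. Lemma 1.32 with $Y=X'$ now completes the proof of Theorem 1.

\no{3.2} \textbf{Theorem 2}: There are a partial recursive function $\beta$ and, for each set $Z$, a sequence of valuations $X_y$ $(y\in\omega)$ with the following property. If $g$ is a program such that $g(y)$ realizes $\Phi_\Theta$ under $X_y$ for every $y$, then $\beta(g)$ is defined and exceeds every $n$ for which $\Theta(Z,n)$ is true. The function $\beta$ does not depend on $Z$, and the sequence is defined from $Z$ by a fixed arithmetical formula.

\no{3.21} \textit{Proof of Theorem 2.}

\no{3.211} We read $y$ as a program. Let $t(y)$ be the number of steps of $y(0)$, or $\infty$ if it diverges. The relations of $\N_{t(y)}$ are decidable uniformly in $y$.

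We say that $y$ has the \emph{position} $(i,n)$ if $y(0)$ and $y(1)$ are defined, $y(2)=i\in I$, and $n$ is $y(3)$, or $0$ in case $y(3)$ is undefined.

A \emph{box} for a symbol $P$ is a product of sets $Y_i$, one for each sort $i$ of $P$, each of which is a singleton or a final segment of $\omega$. The $Y_i$ are its \emph{sides}. Boxes are coded by numbers. A box \emph{agrees with $y$} unless $y$ has a position $(i,n)$ such that $i$ is a sort of $P$ and $n\notin Y_i$.

The valuation $X_y$ is as follows.
\begin{itemize}
\item $X_y(\eta_\lambda)=\omega$ if $y(\lambda)$ is defined, $X_y(z_\lambda)=\omega$ if $y(\lambda)=0$, and $X_y(\alpha_i)=\omega$ if $y$ has a position $(i,n)$. Otherwise these sets are empty.
\item $X_y(q)=\omega\setminus\{n\}$ if $y$ has a position $(i,n)$. Otherwise $X_y(q)=\omega$.
\item $X_y(u_i)=K_i(Z,t(y))$ if $E_1$ fails, $X_y(u_i)=\{n\}$ if $y$ has the position $(i,n)$, and $X_y(u_i)=\omega$ in all other cases.
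\item $X_y(P^+)$ consists of the boxes which agree with $y$ and on which $P$ is everywhere true in $\N_{t(y)}$. The set $X_y(P^-)$ is defined likewise with ``false''.
\item $X_y(v)$ consists of the pairs $\langle0,m\rangle$ with $m\in X_y(u_2)$ and of certain pairs $\langle1,\pi\rangle$. If $E_1$ fails, we require that $\pi(0)$ diverges. If $y$ has the position $(2,n)$, we require that $\pi(0)$ halts within $n$ steps. In all other cases every $\pi$ is allowed.
\end{itemize}
Thus ``$E_\lambda$ holds'' is a recursively enumerable property of $y$, and $A_i$ holds exactly when $y$ has a position of sort $i$.

\no{3.212} Call $y$ \emph{fair} if $t(y)=\infty$ or $\Theta(Z,n)$ is true for some $n\ge t(y)$. We describe a recursive function $\rho$, independent of $Z$, such that $\rho(y)$ realizes $H$ under $X_y$ for every fair $y$. In treating a premise we assume that the input realizes its antecedent.

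\no{3.212.1} For $(1)$, compute $i=y(2)$ and answer $N_j$ with $0$, for some $j\ne i$. For $(2)$, decide $P(\bar n)$ and answer with the box $\{\bar n\}$. For $(4_\lambda)$, compute $y(\lambda)$.

For $(3)$, the two given boxes are disjoint. So their sides of sort $i$ are disjoint for some $i\in\{1,2\}$, which we can find. Since both boxes agree with $y$, the answer $\neg A_i$ is correct.

\no{3.212.2} Each remaining premise has a last disjunct $E_\lambda$. We run a \emph{main procedure} in parallel with a search for evidence that $E_\lambda$ holds, and we answer $E_\lambda$ if that search succeeds first. It suffices that the main procedure never answers wrongly, and that it does answer when $E_\lambda$ fails.

\no{3.212.3} For $(5_\lambda)$, on input $w$ answer $u_i$ with $w(0)$. If $B_{\lambda,i}$ holds, and in particular if $E_\lambda$ fails, this is defined and correct. If $B_{\lambda,i}$ fails, then $E_\lambda$ holds and $A_i$ fails, so $X_y(u_i)=\omega$. For $\lambda=0$ this uses $i\in\{1,2\}$.

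\no{3.212.4} For $(6_\lambda)$, let $\bar n$ and $F$ be given. Run $F(m)$ for all $m$ in parallel, until one of the following is seen.
\begin{itemize}
\item[(i)] $F(m)$ answers $\psi^-$, and one of the boxes offered has a side $Y_i$ with $i\in J$ and $n_i\notin Y_i$. Then answer $\neg A_i$.
\item[(ii)] $F(m)$ answers $\neg A_j$, or it answers $\psi^-$ and one of the boxes offered has a side $Y_j$ with $m\notin Y_j$. Then answer $N_j$ with $\kappa(m)$.
\end{itemize}

In case (i), suppose that $y$ has a position $(i,n)$. Then $n=n_i$ and $m\in X_y(u_j)$. So the answer of $F(m)$ is correct and its boxes agree with $y$, a contradiction.

In case (ii), our answer can be wrong only if $y$ has the position $(j,m)$. Then again $m\in X_y(u_j)$, so the answer of $F(m)$ is correct, a contradiction.

Now let $E_\lambda$ fail. If $\lambda=0$, then $t(y)=\infty$. If $\lambda=1$, then $t(y)<\infty$, because $E_0$ is a conjunct of the antecedent. By fairness and 1.42, in both cases the sets $X_y(u_i)$ form a model of $\Xi_\lambda$. So $\psi(\bar n,m)$ is true for some $m\in X_y(u_j)$. For this $m$, $F(m)$ correctly answers $\neg A_j$ or $\psi^-$. In the latter case the boxes cannot all contain the corresponding coordinates of $(\bar n,m)$, since that would make $\psi(\bar n,m)$ false. So (i) or (ii) is seen.

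\no{3.212.5} For $(7)$, let $F$ be given. By the recursion theorem compute a $\pi$ such that $\pi(0)$ halts if and only if $F(\langle1,\pi\rangle)$ answers $\neg A_2$. Wait until $\pi(0)$ halts, say in $s$ steps. Then wait until $F(\langle0,m\rangle)$ has answered $\neg A_2$ for every $m<s$, and answer $\neg A_2$.

If $y$ had the position $(2,n)$, then $X_y(v)$ would contain $\langle0,n\rangle$ in case $n<s$, and $\langle1,\pi\rangle$ in case $n\ge s$. At this member of $X_y(v)$ the answer of $F$ would be wrong. So our answer is correct.

Let $E_1$ fail. If $\pi(0)$ diverged, then $\langle1,\pi\rangle\in X_y(v)$, so $F$ would answer $\neg A_2$ there and $\pi(0)$ would halt. Hence the first wait ends. The second ends because every $\langle0,m\rangle$ is in $X_y(v)$.

\no{3.212.6} For $(8)$, let $a$ and $w$ be given, and compute $c=w(0)$. If $E_1$ fails or $A_2$ holds, then $c$ is defined and $c\in X_y(v)$.

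If $c=\langle0,m\rangle$, answer $u_2$ with $m$. This is correct if $A_2$ holds, and otherwise $X_y(u_2)=\omega$.

If $c=\langle1,\pi\rangle$ and $\pi(0)$ does not halt within $a$ steps, answer $L^-$ with the box whose sides are $Y_1=\{a\}$ and $Y_2=\{b:b\ge a\}$. On this box $L$ is false. It agrees with $y$, since a position $(1,n)$ has $n=a$ and a position $(2,n)$ has $n>a$.

If $E_1$ fails, one of these two cases occurs. This completes the description of $\rho$.

\no{3.213} Given $g$, we compute by the recursion theorem a program $y$ which acts as follows.
\begin{itemize}
\item[] $y(0)$ runs $g(y)(\rho(y))$. Its value is $0$ if this answers the first disjunct of $G_0$, and $1$ if it answers another.
\item[] $y(1)$ runs $w_1(0)$, if the preceding answer was the third disjunct with $w_1$. Its value is $0$ if this answers the first disjunct of $G_1$, and $1$ if it answers another.
\item[] $y(2)$ runs $w_2(0)$, if the preceding answer was the third disjunct with $w_2$. Its value is $i$ if this answers $N_i$ with some $w_3$.
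\item[] $y(3)$ is $w_3(0)$.
\end{itemize}
Put $\beta(g)=t(y)$ when this is finite.

Let $g$ be as in the theorem, and suppose that $y$ is fair. Then $g(y)(\rho(y))$ realizes $G_0$ under $X_y$. So $y(0)$ is defined and $E_0$ holds. The value of $y(0)$ was chosen so that an answer with either of the first two disjuncts is wrong. Hence $w_1(0)$ realizes $G_1$. In the same way $E_1$ holds and $w_2(0)$ realizes $N$. Then $A_i$ holds for $i=y(2)$, and $w_3(0)\in X_y(q)$. But $X_y(q)$ omits $y(3)=w_3(0)$.

So $y$ is not fair. That is, $t(y)$ is finite and exceeds every $n$ with $\Theta(Z,n)$. Theorem 2 is proved.

\no{3.3} \textit{Valuations and arithmetical instances.}

\no{3.31} A closed instance determines a valuation $X$, where $X(p)$ is the set of realizers of the sentence substituted for $p$. A number realizes the instance if and only if it realizes the propositional formula under $X$.

The relation ``$n$ realizes $\varphi(\bar y)$'' is arithmetical for each $\varphi$. So from any instance, closed or not, we can compute a number $c$ such that $X'\le_T\emptyset^{(c)}$ for the valuation of each of its numerical instances, and $\PA$ proves this. We call $c$ the \emph{degree} of the instance.

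\no{3.32} Conversely, let a sequence of valuations $X_y$ be given by an arithmetical formula. Express $n\notin X_y(p)$ by a formula $\chi_p(n,y)$ without $\vee$ and $\exists$, and substitute $\exists n\,\neg\chi_p(n,y)$ for $p$. A sentence without $\vee$ and $\exists$ is realizable exactly when it is true.\footnote{Troelstra \cite{Troelstra}, Section 3.2.} So the realizers of $\exists n\,\neg\chi_p(n,y)$ are the pairs $\langle n,w\rangle$ with $n\in X_y(p)$ and $w$ arbitrary.

By induction on a propositional formula we get two partial recursive functions which convert realizers of its $y$-th instance into realizers under $X_y$ and back. They depend only on the propositional formula. Together with Theorem 2 this gives:

\no{3.33} \textbf{Corollary}: From an arithmetical definition of a set $Z$ one can compute an instance $\Phi^Z_\Theta(y)$ of $\Phi_\Theta$. There is a partial recursive function $\beta'$, independent of $Z$, such that if $e$ realizes $\forall y\,\Phi^Z_\Theta(y)$, then $\beta'(e)$ is defined and exceeds every $n$ with $\Theta(Z,n)$.

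\no{3.34} Write $Z^{[h]}$ for the $h$-th column of $Z$. Let $\mathrm{Jump}(Z,m)$ be the formula
\[
Z^{[0]}=\emptyset\ \wedge\ \forall h<m\ \bigl(Z^{[h+1]}=(Z^{[h]})'\bigr).
\]
From $m$ we can compute an arithmetical definition of a set $Z_m$ with $\mathrm{Jump}(Z_m,m)$. On the other hand,
\[
\text{if } Z\le_T\emptyset^{(c)} \text{ and } \mathrm{Jump}(Z,m), \text{ then } m\le c,
\]
because $\emptyset^{(c+1)}\not\le_T\emptyset^{(c)}$. For each fixed $c$ this is provable in $\PA$, with $Z$ given by the index of a reduction.

\no{3.4} \textbf{Theorem 3}: $\Lambda(\MA)$ is $\Pi^0_2$-complete. In particular it is not recursively axiomatizable. The same is true if instances with free variables are allowed in its definition.

\no{3.41} \textit{Proof of Theorem 3.}

\no{3.411} We use the following facts about formalized realizability.\footnote{Troelstra \cite{Troelstra}, Section 3.2. A formula is almost negative if it contains no $\vee$, and contains $\exists$ only immediately in front of atomic formulas.}
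\begin{itemize}
\item[(a)] From a proof of a sentence in $\MA$ one can compute a realizer of it.
\item[(b)] $\HA+\ECT$ proves $\varphi\leftrightarrow\exists n\,(n\text{ realizes }\varphi)$ for each $\varphi$.
\item[(c)] The formula ``$n$ realizes $\varphi$'' is equivalent in $\HA$ to an almost negative formula.
\end{itemize}
By (a), $\Lambda(\MA)\subseteq\Reff\subseteq\R$. In $\HA+\MP$ an almost negative formula is equivalent to its G\"odel--Gentzen translation. So by (b) and (c), if $\PA$ proves that a given number realizes $\varphi$, then $\MA$ proves $\varphi$.

\no{3.412} For fixed $\Theta$, and for a valuation $X$ given by fixed arithmetical formulas with parameters, Theorem 1 is provable in $\PA$. We go through what its proof uses.

The lemmas of \ref{sect:prov} use elementary recursion theory, the $\Sigma_1$-completeness of $\IS$, and explicit operations on proofs in $T$. All of this is available in $\PA$.

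The sequences $\Delta_s$ in 3.113 and $o_m$ in 1.322 are recursive in $X'$, and so they are definable. Their properties are proved by induction on arithmetical formulas. Satisfaction in $\M$ is needed only for finitely many fixed formulas.

Finally, 3.112 uses the soundness of $T$, for the one formula ``$\pi$ solves the empty sequent''. When the definition of $X$ is substituted for the new predicates, a proof of this formula in $T$ becomes a proof in $\IS$ of a numerical instance of one fixed implication. So what is needed is an instance of uniform reflection for $\IS$, and $\PA$ proves every such instance.\footnote{$\IS$ is finitely axiomatizable \cite{HP}, and $\PA$ proves uniform reflection for each of its finitely axiomatized subtheories \cite{KL}.}

\no{3.413} For a program $d$, let $\Theta_d(Z,n)$ be
\[
\exists m\,\bigl(\mathrm{Jump}(Z,m)\wedge d(m)\text{ is undefined}\bigr).
\]
The variable $n$ does not occur in it.

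Suppose that $d$ is total. Take any instance of $\Phi_{\Theta_d}$, and let $c$ be its degree. Then $\PA$ proves that $d(0),\dots,d(c)$ are defined. By 3.34 it proves that no $Z\le_T\emptyset^{(c)}$ satisfies $\Theta_d$. By 3.412 it proves that $e_0$ realizes the instance, for all values of the free variables. By 3.411, $\MA$ proves the instance.

Suppose that $d(m)$ is undefined. Then $\Theta_d(Z_m,n)$ is true for all $n$. By Corollary 3.33, $\Phi_{\Theta_d}$ is not irrefutable, and so it is not in $\Lambda(\MA)$.

Thus the $\Pi^0_2$-complete set of total programs reduces to $\Lambda(\MA)$, in either form of its definition. In either form $\Lambda(\MA)$ is $\Pi^0_2$, and Theorem 3 is proved.

\no{3.42} \textbf{Corollary}: The provability logic of $\MA$ is not recursively axiomatizable. Indeed, its formulas without modal operators are exactly those of $\Lambda(\MA)$.

\no{3.5} Theorem 3 used only the realizer $e_0$. By letting $k$ vary we obtain the

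\medskip
\textbf{Main Theorem}: There is an effectively realizable propositional formula which is not uniformly realizable. There is an irrefutable propositional formula which is not effectively realizable; in fact, every function that assigns realizers to the universal closures of its instances computes $\emptyset^{(\omega)}$. Hence
\[
\Rconst\subsetneq\Reff\subsetneq\R .
\]

\no{3.51} \textit{Proof of the first assertion.} Let $\Theta(Z,n)$ be $\mathrm{Jump}(Z,n)$. Given a closed instance of $\Phi_\Theta$, compute its degree $c$. By Theorem 1 and 3.34, $e_c$ realizes the instance. So $\Phi_\Theta$ is effectively realizable.

Suppose that one number $e$ realizes all closed instances. Then $\kappa(e)$ realizes $\forall y\,\Phi^{Z_m}_\Theta(y)$ for every $m$. By Corollary 3.33, the single number $\beta'(\kappa(e))$ exceeds every $m$. This is impossible.

\no{3.52} \textit{Proof of the second assertion.} Let $\Theta(Z,n)$ say that there are $m$ and $d,h\le m$ such that $\mathrm{Jump}(Z,m)$, and the program $d$ with oracle $Z^{[h]}$ halts on input $d$ in exactly $n$ steps.

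Take an instance of $\Phi_\Theta$, of degree $c$. Let $k$ bound the halting times of those programs $d\le c$ which halt on input $d$ with one of the oracles $\emptyset^{(h)}$, $h\le c$. By Theorem 1 and 3.34, $e_k$ realizes each of its numerical instances. So a constant function realizes the universal closure, and $\Phi_\Theta$ is irrefutable.

Now let $R$ be any function which assigns realizers to the closures of the instances of $\Phi_\Theta$. Put
\[
\tau(m)=\beta'\bigl(R(\forall y\,\Phi^{Z_m}_\Theta(y))\bigr).
\]
By Corollary 3.33, $\tau$ is total and recursive in $R$. By the same corollary, $d\in\emptyset^{(h+1)}$ if and only if the program $d$ with oracle $\emptyset^{(h)}$ halts on input $d$ within $\tau(\max(d,h))$ steps. By recursion on $h$, this computes $\emptyset^{(\omega)}$ from $R$. If $\Phi_\Theta$ were effectively realizable, $R$ could be chosen recursive, which is impossible. The Main Theorem is proved.

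\end{document}
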